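# The Dirac comb is the fastest KPP medium, periodic or not, up to a bounded shift of the front

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang, Lin and Matano proved that the Dirac comb maximizes the speed of Fisher–KPP fronts among $L$-periodic growth rates of given mass per period. We remove the periodicity assumption and compare front positions as well as speeds. If the growth rate has mass at most $m$ in every interval $[a,a+L)$, its front stays behind $ct-\frac3{2\lambda}\log t+C$. Here $c$ and $\lambda$ are the speed and decay rate of the comb, and $C$ does not depend on the medium. The comb attains this position up to $O(1)$. Media that stay away from it on average are strictly slower. We prove these statements for every symmetric decreasing profile in place of the comb, which also extends Nadin's rearrangement inequality to non-periodic media.

## 1. Introduction

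Let $b\ge0$ be a measure on $\mathbb R$, and consider
$$u_t=u_{xx}+b\,u(1-u).\tag{1}$$
For periodic $b$, let $c^*(b)$ be the minimal speed of pulsating fronts, which is also the spreading speed.

### Known results

- Liang, Lin and Matano [LLM] proved that the comb $h=m\sum_n\delta_{nL}$ maximizes $c^*$ among $L$-periodic measures of mass $m$ per period. The inequality is strict against $C^1$ densities. This was extended to periodic stratified media in the plane in [LM].
- Nadin [N1] proved that $c^*(b)\le c^*(b^*)$ for periodic functions $b$, where $b^*$ is the periodic Schwarz rearrangement.
- Mori and Xiao [MX] showed that a step function is the unique periodic maximizer, up to translation, under the extra constraint $b\le M$. They also studied $L^p$ constraints.
- Hamel, Nolen, Roquejoffre and Ryzhik [HNRR], extending Bramson [Br], located the front at $c^*t-\frac3{2\lambda}\log t+O(1)$ for a fixed periodic, strictly positive $b\in C^1$. See also [LTZ].

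All these results assume that the medium is periodic. For stationary ergodic media, Nadin [N2] proved lower bounds and monotonicity properties of the speed. I know of no earlier solution of the maximization problem without periodicity, or at the level of front positions.

### The new result

Fix $L>0$. A *window* is any interval $[a,a+L)$. A *profile* is a measure
$$\nu=m_\nu\sum_{n\in\mathbb Z}\delta_{nL}+\nu_0(x)\,dx,$$
where $m_\nu\ge0$ and $\nu_0\ge0$ is locally integrable, even, $L$-periodic and nonincreasing on $(0,L/2]$. Put
$$N_\nu(s)=m_\nu+\int_{-s/2}^{s/2}\nu_0\qquad(0\le s\le L).$$
For a measure $\mu\ge0$, write $\mu\prec\nu$ if
$$\mu(B)\le N_\nu(|B|)\quad\text{for every Borel set $B$ contained in a window.}$$
Functions are identified with the measures they define.

Fix a profile $g\ne0$. Let $\mathcal A=\{b\ge0:b\prec g\}$, and let $\mathcal O\subset\mathcal A$ be the set of translates of $g$. The set $\mathcal A$ is compact and metrizable in the vague topology. We fix a metric on it, and write $\tau_sb=b(\cdot+s)$.

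We use the following facts from [LLM] and Floquet theory. There are $k_0>0$ and an increasing homeomorphism $\gamma:(k_0,\infty)\to(0,\infty)$ such that $\psi''+g\psi=k\psi$ has a solution $e^{-\gamma(k)x}p_k(x)$, where $p_k$ is positive, $L$-periodic and continuous in $k$. Moreover,
$$c:=c^*(g)=\min_{k>k_0}\frac k{\gamma(k)}.$$
Let $k_*$ be a minimizer, and set
$$\lambda=\gamma(k_*),\qquad X(t)=ct-\frac3{2\lambda}\log t.$$

Let $u_0\not\equiv0$ be continuous, with $0\le u_0\le1$ and $u_0=0$ on $[0,\infty)$. Let $u^b$ solve (1) with datum $u_0$. For $0<\theta<1$, define the front position and the upper spreading speed by
$$X^b_\theta(t)=\sup\{x:u^b(t,x)\ge\theta\},\qquad 
\bar c(b)=\inf\Big\{s>0:\lim_{t\to\infty}\sup_{x\ge st}u^b(t,x)=0\Big\}.$$

**Theorem.**

**(a) Uniform upper bound.** There is $C$, depending only on $g$ and $L$, such that
$$u^b(t,X(t)+z)\le C(1+z)e^{-\lambda z}\qquad\text{for all } b\in\mathcal A,\ t\ge1,\ z\ge0.$$

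**(b) Sharpness.** As $t\to\infty$, $X^g_\theta(t)=X(t)+O(1)$. Consequently,
$$\sup_{b\in\mathcal A}X^b_\theta(t)=X^g_\theta(t)+O(1)=ct-\frac3{2\lambda}\log t+O(1).$$

**(c) Stability and uniqueness.** For each $\varepsilon>0$ there is $\eta>0$ such that, for all $b\in\mathcal A$,
$$\liminf_{x\to\infty}\frac1x\int_0^x\operatorname{dist}(\tau_sb,\mathcal O)\,ds\ge\varepsilon\quad\Longrightarrow\quad\bar c(b)\le c-\eta.$$
In particular, suppose $b\in\mathcal A$ is periodic with any period, almost periodic, or stationary ergodic. Then $\bar c(b)<c$ unless $b$ is a translate of $g$ (almost surely, in the random case).

Three choices of $g$ give the comparison with earlier work.

1. Take $g=h$. Then $\mathcal A$ consists of **all** measures $b\ge 0$ with $b([a,a+L))\le m$ for every $a$. The optimality theorem of [LLM] is the resulting inequality of speeds for $L$-periodic $b$. Here $\gamma$ is explicit:
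$$\cosh(\gamma L)=\cosh(\sqrt kL)-\frac m{2\sqrt k}\sinh(\sqrt kL).$$
2. If $b\ge0$ is an $L$-periodic function, then $b\prec b^*$. This recovers Nadin's inequality for such $b$.
3. If $g$ is the step profile of height $M$ and mass $m$, then $\mathcal A=\{0\le b\le M,\ \int_a^{a+L}b\le m\ \forall a\}$. This extends the Mori–Xiao theorem to non-periodic media.

### Method

We show that the resolvent of $\partial_x^2$ preserves $\prec$. The argument adapts the comparison methods of Baernstein and Talenti (see [Ba]) to sliding windows. We apply it to the Ermakov–Pinney equation for the square root of the diagonal Green function. In the periodic case this function is, up to normalization, the optimizer in Nadin's variational formula [N1]. Identities of Johnson–Moser type [JM] then give sharp decay estimates.

Linearizing on a moving half-line is the strategy of [HNRR]. A new difficulty is that a non-periodic medium produces an irregular drift. We control it by the interpolation inequality (8).

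## 2. Conventions

Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, never depend on $b\in\mathcal A$.

A solution of (1) is a continuous distributional solution with $0\le u\le1$ and $u_x\in L^2_{\rm loc}$. Solutions are obtained by mollifying $b$, as in [LLM, §3]. That construction and the local energy estimate need only a uniform bound on the mass of windows. For periodic $b$ these are the solutions of [LLM].

We use the following comparison principle in domains $\{t>t_1,\ \ell_1(t)<x<\ell_2(t)\}$, with continuous $\ell_i$ and possibly $\ell_2\equiv\infty$.

*Let $w$ be continuous up to the boundary and bounded above. Suppose that locally $w\in L^2_tH^1_x$ and $w_t\in L^2_tH^{-1}_x$. If $w_t-w_{xx}\le qw\,b$ with $q$ bounded, and $w\le0$ on the parabolic boundary, then $w\le0$.*

To see this, test with $\chi^2(w-\varepsilon)_+$, where $\chi=(e^{-|x|}-e^{-n})_+$, and use $\int f^2db\le\delta\int f'^2+C_\delta\int f^2$. Gronwall's lemma gives
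$$\int\chi^2(w-\varepsilon)_+^2\,dx\le C_t(\varepsilon^2+ne^{-2n}).$$
Let $n\to\infty$ and $\varepsilon\to0$. The same argument on the whole line gives uniqueness and comparison for (1).

## 3. Operations preserving the window order

The relation $\prec$ is clearly preserved by sums.

**Lemma 1.** Let $\phi\ge0$ be continuous, let $\Phi$ be a continuous profile, and suppose $\phi\prec\Phi$. Then:

1. $\phi\le\Phi(0)$;
2. $f(\phi)\prec f(\Phi)$ if $f\ge0$ is convex and nondecreasing on an interval containing both ranges;
3. $\phi\, b\prec\Phi\, g$ if $b\prec g$.

*Proof.* Statement 1 follows by considering short intervals. Let $B$ lie in a window, let $s=|B|$, and let $\phi^\downarrow$ be the decreasing rearrangement of $\phi|_B$ on $(0,s)$. By hypothesis,
$$\int_0^\sigma\phi^\downarrow\le\int_0^\sigma\Phi(\tau/2)\,d\tau\qquad(0\le\sigma\le s).$$
Statement 2 is now the Hardy–Littlewood–Pólya inequality for weak majorization. For statement 3,
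$$\int_B\phi\,db=\int_0^{\Phi(0)}b(B\cap\{\phi>t\})\,dt\le m_g\Phi(0)+\int_0^sg_0(\tau/2)\phi^\downarrow(\tau)\,d\tau\le N_{\Phi g}(s).$$
The last step is Hardy's lemma, since $g_0(\tau/2)$ is nonnegative and nonincreasing. ∎

For $\kappa>0$, let $R\mu=(\kappa^2-\partial_x^2)^{-1}\mu=\frac1{2\kappa}e^{-\kappa|\cdot|}*\mu$.

**Lemma 2.** Let $\nu$ be a profile and let $\mu\prec\nu$. Then $R\nu$ is a continuous profile and $R\mu\prec R\nu$. If also $R\mu(0)=R\nu(0)$, then $\mu=\nu$.

*Proof.* The function $v=R\nu$ is continuous, even and periodic. On $(0,L/2)$ we have $\kappa^2v'-(v')''=\nu_0'\le0$ in distributions. Also $v'(0+)=-m_\nu/2\le0$ and $v'(L/2)=0$. Hence $v'\le0$ there, and $v$ is a profile.

The function $Q=N_v$ is therefore concave. It is $C^2$ on $(0,L)$, and integrating the equation for $v$ gives
$$\kappa^2Q-4Q''=N_\nu\ \text{ on }(0,L),\qquad \kappa^2Q(L)=N_\nu(L).\tag{2}$$

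*The inequality.* Mollification preserves $\mu\prec\nu$, so we may assume that $\mu$ is smooth. For $\varepsilon>0$ put $w=R\mu-\varepsilon\cosh\kappa x$. Then $\kappa^2w-w''=\mu$.

Fix $n$. Consider
$$J(B)=\int_Bw-Q(|B|)$$
over all unions $B$ of at most $n$ compact intervals with $\operatorname{diam}B\le L$. Suppose that $\sup J>0$. Since $w\to-\infty$ at $\pm\infty$, the supremum is attained at some
$$B=\bigcup_{j=1}^p[x_j,y_j],\qquad x_1<y_1<\dots<x_p<y_p\le x_1+L.$$
Let $s=|B|$. We use the second-order conditions for a maximum.

If $s=L$, then $p=1$, and translating $B$ gives $\int_Bw''\le0$.

If $s<L$ and $p=1$, moving the two endpoints by opposite amounts gives $\int_Bw''\le4Q''(s)$.

If $p\ge2$, moving $y_j$ and $x_{j+1}$ by opposite amounts gives
$$w'(y_j)-w'(x_{j+1})\le4Q''(s)\qquad(1\le j<p).$$
Moving $x_1$ and $y_p$ by the same amount preserves both measure and diameter, and gives $w'(y_p)-w'(x_1)\le0$. Adding these inequalities,
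$$\int_Bw''\le4(p-1)Q''(s)\le4Q''(s).$$

In every case, (2) yields
$$\kappa^2\int_Bw=\mu(B)+\int_Bw''\le N_\nu(s)+\int_Bw''\le\kappa^2Q(s).$$
This contradicts $J(B)>0$. Letting $\varepsilon\to0$ and approximating Borel sets by finite unions of intervals proves $R\mu\prec R\nu$.

*The equality case.* We return to a general $\mu$. Direct integration gives
$$\sinh\!\big(\tfrac{\kappa L}2\big)e^{-\kappa|x|}=\frac\kappa2\int_{\mathbb R}e^{-\kappa|s|}\mathbf 1_{[s-\frac L2,s+\frac L2)}(x)\,ds+\kappa\int_0^{L/2}\sinh\!\big(\kappa(\tfrac L2-s)\big)\mathbf 1_{(-s,s)}(x)\,ds.$$
Each interval on the right has $\mu$-mass at most its $\nu$-mass. If $R\mu(0)=R\nu(0)$, the two masses agree for almost every $s$.

The first family of intervals shows that $\mu([s-\frac L2,s+\frac L2))$ is almost everywhere constant. Differentiating in $s$, we see that $\mu$ is $L$-periodic, with the same mass per period as $\nu$.

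The second family, with left continuity, gives $\mu((-s,s))=N_\nu(2s)$ for all $0<s\le L/2$. Thus, on a period, $\mu$ consists of an atom $m_\nu$ at $0$ and a density $\mu_0$ with $\mu_0(s)+\mu_0(-s)=2\nu_0(s)$. Finally, the inequality $\mu((-s,s+\delta))\le N_\nu(2s+\delta)$ gives $\mu_0(s)\le\nu_0(s)$ almost everywhere as $\delta\downarrow0$. Likewise $\mu_0(-s)\le\nu_0(s)$. Hence $\mu=\nu$. ∎

## 4. The linear problem

For $k>k_0$, consider the Ermakov–Pinney equation
$$-\phi''+(k-b)\phi=\frac1{4\phi^3}.\tag{3}$$
Put
$$\kappa=2\sqrt k,\qquad s_0=(4k)^{-1/4},\qquad f(s)=3ks+\frac1{4s^3}.$$
The function $f$ is convex and increasing on $[s_0,\infty)$, and $f(s_0)=\kappa^2s_0$. For bounded $\phi\ge s_0$, equation (3) is equivalent to
$$\phi=R\big(\phi\, b+f(\phi)\big).\tag{4}$$

**Proposition 3.** For $b\in\mathcal A$ and $k>k_0$, equation (3) has a unique solution $\phi_b$ lying between two positive constants. The function $\Phi=\phi_g$ is a profile, and
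$$s_0\le\phi_b\le\Phi(0),\qquad\phi_b\prec\Phi.$$
The $\phi_b$ are uniformly Lipschitz, and $b\mapsto\phi_b$ is continuous for locally uniform convergence.

*Proof.* Given such a solution $\phi$, put $S(x)=\int_0^x(2\phi^2)^{-1}$. Then $\phi e^{-S}$ and $\phi e^{S}$ solve $\psi''+b\psi=k\psi$ and have Wronskian $1$. Up to scalars, they are the only solutions decaying at $+\infty$ and $-\infty$ respectively. This determines their product $\phi^2$ and proves uniqueness.

For $b=g$, take the positive Floquet solution and its reflection, normalized to have Wronskian $1$. The square root $\Phi$ of their product is a periodic solution of (3). It is strictly concave wherever $\Phi<s_0$, so its minimum is at least $s_0$.

Now iterate the order-preserving map in (4), starting from $\phi_0=s_0$. The iterates increase. For $b=g$ they are profiles by Lemma 2, and they are bounded by $\Phi$. By uniqueness their limit is $\Phi$, so $\Phi$ is a profile.

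For general $b\in\mathcal A$, we have $\phi_0\prec\Phi$, and Lemmas 1 and 2 give $\phi_n\prec\Phi$ by induction. Hence $\phi_n\le\Phi(0)$, and the limit is the required solution.

The Lipschitz bound follows from (4). Continuity in $b$ follows from the Arzelà–Ascoli theorem and uniqueness. ∎

With $\phi=\phi_b$, write
$$\rho=\phi^2,\qquad\rho_0=s_0^2=\frac1{2\sqrt k},\qquad\psi_k=\frac{\phi\, e^{-S}}{\phi(0)},\qquad r_k=-\frac{\psi_k'}{\psi_k}=\frac1{2\rho}-\frac{\phi'}\phi.$$
Locally uniformly in $k>k_0$, we have $|r_k|\le C$ and
$$e^{-C(x'-x)}\le\frac{\psi_k(x')}{\psi_k(x)}\le Ce^{-(x'-x)/C}\qquad(x'\ge x).\tag{5}$$

Integrating the derivative of the Wronskian of $\psi_k$ and $\psi_l$ gives
$$(r_k-r_l)(x)=(k-l)\int_x^\infty\exp\Big(-\int_x^{x'}(r_k+r_l)\Big)dx'.$$
Hence $r_k$ is locally Lipschitz in $k$, and then
$$\partial_kr_k(x)=\int_x^\infty\exp\Big(-2\int_x^{x'}r_k\Big)dx'=\frac1{\psi_k(x)^2}\int_x^\infty\psi_k^2.$$
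By (5), we may differentiate twice more under the integral. Thus $|\partial_k^jr_k|\le C$ for $j\le3$, locally uniformly in $k$.

Set $P=\rho\,\partial_kr_k$. Then
$$P(x)=\int_x^\infty\rho(x')^2\cdot2S'(x')e^{-2(S(x')-S(x))}\,dx'$$
is an average of $\rho^2$, and $P'=P/\rho-\rho$. Therefore
$$\partial_kr_k=\rho+P',\qquad\rho_0^2\le P\le\Phi(0)^4.\tag{6}$$
Taking $b=g$ and writing $\langle\cdot\rangle$ for the mean over a period, we obtain
$$\gamma(k)=\Big\langle\frac1{2\Phi^2}\Big\rangle\le\sqrt k,\qquad\gamma'(k)=\langle\Phi^2\rangle,\qquad\gamma'(k_*)=\frac1c.\tag{7}$$
The last identity holds because $k_*$ minimizes $k/\gamma(k)$.

At $k=k_*$, define
$$\Lambda(x)=\int_0^xr_k=-\log\psi_k(x),\qquad T(x)=\int_0^x\partial_kr_k,$$
$$D(x)=\Lambda(x)-\lambda x,\qquad E(x)=\frac xc-T(x).$$
Relative to $g$, the function $D$ measures extra decay and $E$ measures extra drift.

**Proposition 4.** For $b\in\mathcal A$, $k>k_0$ and $x\le x'$,
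$$\psi_k(x')\le C_k\,\psi_k(x)\,e^{-\gamma(k)(x'-x)}.$$
Moreover, $D(x')\ge D(x)-C$ and $E(x')\ge E(x)-C$. For $x\ge0$,
$$|E(x)|\le C\,(1+|D(x)|)^{2/3}(1+x)^{1/3}.\tag{8}$$

*Proof.* Fix $x\le x'$ and put
$$\Delta(k)=\int_x^{x'}r_k-\gamma(k)(x'-x).$$

*Step 1: an upper bound for $\Delta'$.* We have $\rho\ge\rho_0$, and $\rho\prec\Phi^2$ by Lemma 1. Covering $[x,x')$ by consecutive windows and using (7),
$$\int_x^{x'}(\rho-\rho_0)\le(x'-x+L)(\gamma'-\rho_0).$$
By (6),
$$\Delta'(k)\le\omega(k):=L\big(\gamma'(k)-\rho_0\big)+\big(\Phi(0)^4-\rho_0^2\big).\tag{9}$$
Both terms of $\omega$ are nonnegative and locally bounded. They do not depend on $b$, $x$ or $x'$.

*Step 2: $\omega$ is integrable at infinity.* The first term is the derivative of $L(\gamma-\sqrt k)\le0$, so it is integrable. For the second, put $M=\Phi(0)$. For $k\ge1$, equation (4) gives
$$M\le\frac{CM}{\sqrt k}+\frac34M+\frac1{16kM^3}.$$
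Hence $M^4\le\frac1{4k}(1+O(k^{-1/2}))$ as $k\to\infty$. The second term is therefore $O(k^{-3/2})$. This also shows that $M/s_0\to1$.

*Step 3: $\Delta(k)\to0$ as $k\to\infty$.* Test (3) with a fixed $0\le\chi\in C_c^\infty$ equal to $1$ on $[x,x']$. This gives
$$s_0\sqrt k\int_x^{x'}\Big(\sqrt k-\frac1{2\rho}\Big)\le\int\chi\phi\Big(k-\frac1{4\rho^2}\Big)=\int\chi''\phi+\int\chi\phi\,db\le C_\chi M.$$
The integrand on the left is nonnegative, and $\phi(x')/\phi(x)\to1$. Thus $\int_x^{x'}(r_k-\sqrt k)\to0$. The case $b=g$, over one period, gives $\gamma(k)-\sqrt k\to0$. So $\Delta(k)\to0$.

*Step 4: conclusion.* Integrating (9) gives $\Delta(k)\ge-\int_k^\infty\omega$, which is the bound on $\psi_k$. Also
$$D(x')-D(x)=\Delta(k_*)\ge-C,\qquad E(x')-E(x)=-\Delta'(k_*)\ge-\omega(k_*).$$

Now take the interval to be $[0,x]$, and put $d=1+|D(x)|$. For $k\in[k_*,k_*+2]$ we have
$$-C\le\Delta(k)\le D(x)+C,\qquad|\Delta'''(k)|\le Cx.$$
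For $0<\delta\le1$, Taylor's formula gives
$$|E(x)|=|\Delta'(k_*)|\le\frac{|3\Delta(k_*)-4\Delta(k_*+\delta)+\Delta(k_*+2\delta)|}{2\delta}+Cx\delta^2\le C\Big(\frac d\delta+x\delta^2\Big).$$
Since $d\le C_0(1+x)$ for some $C_0$, we may take $\delta^3=d/(C_0(1+x))$. This proves (8). ∎

## 5. Two barriers

In Sections 5–8 we fix $k=k_*=\lambda c$ and write $\psi=\psi_k$. Put
$$U(t,x)=e^{kt}\psi(x),\qquad\mathcal Lz=\psi^{-2}(\psi^2z_x)_x.$$
Then $(\partial_t-\partial_x^2-b)(Uz)=U(z_t-\mathcal Lz)$, and $\mathcal LT=-1$. Define $V$ by
$$V(0)=0,\qquad V'(x)=\psi(x)^{-2}\int_x^\infty\psi^2T'^2.$$
Then $\mathcal LV=-T'^2$. By (5), $T'\asymp1$ and $V'\asymp1$, and $T''$, $V''$ are bounded.

Let $F(v,y)$ be smooth and let $\beta(t)$ be locally Lipschitz. Evaluate $F$ at
$$v=V(x),\qquad y=T(x)-t+\beta(t).$$
The chain rule gives
$$(\partial_t-\partial_x^2-b)(UF)=U\big[\beta'F_y+\mathcal GF\big],\tag{10}$$
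where
$$\mathcal GF=T'^2(F_v-F_{yy})-2T'V'F_{vy}-V'^2F_{vv}.$$

**Lemma 5.** There are $v_0>0$ and smooth functions $F^\pm$ on $\{v\ge v_0,\ y\ge-1\}$ with the following properties. Here $\xi=y/\sqrt v$ and $\varpi=(1+|\xi|)^{-3}$.

1. $\pm\mathcal GF^\pm\ge C^{-1}v^{-9/4}\varpi$.
2. $|F^\pm_y|\le Cv^{-3/2}\varpi$ and $|F^\pm|\le C|y|v^{-3/2}$.
3. $v^{3/2}F^\pm(v,y)\to y$ as $v\to\infty$, locally uniformly in $y$.
4. For $y>0$, we have $F^+>0$ and $F_y^+\ge-Cv^{-2/5}F^+$.
5. If $y\asymp v$ and $v$ is large, then $F^-\le-C^{-1}v^{-11/4}$.

*Proof.* Let $\Theta(\xi)=\xi e^{-\xi^2/4}$ and $\Psi(\xi)=\xi(1+\xi)^{-4}$. For a constant $K>0$ to be chosen, set
$$F^\pm=v^{-1}\Theta(\xi)\pm v^{-5/4}\big(\Psi(\xi)-K\Theta(\xi)\big).$$
Since $\Theta''+\frac\xi2\Theta'+\Theta=0$,
$$\pm(F_v^\pm-F^\pm_{yy})=v^{-9/4}\Big(Z+\frac K4\Theta\Big),\qquad Z=-\Psi''-\frac\xi2\Psi'-\frac54\Psi.$$
We have $Z(0)=8$ and $Z\sim\frac14\xi^{-3}$ as $\xi\to\infty$, while $\Theta>0$ on $(0,\infty)$. For large $K$, therefore, $Z+\frac K4\Theta\ge\varpi/C$ on $[0,\infty)$. By continuity, such a bound also holds for $\xi\ge-v_0^{-1/2}$ when $v_0$ is large.

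Direct differentiation gives
$$|F_y^\pm|\le Cv^{-3/2}\varpi,\qquad |F^\pm_{vy}|+|F^\pm_{vv}|\le Cv^{-5/2}\varpi.$$
Since $5/2>9/4$ and $F^\pm(v,0)=0$, properties 1 and 2 follow for large $v_0$. Properties 3 and 5 are immediate from the formula.

For property 4, take $Kv_0^{-1/4}\le\frac12$. Then $F^+\asymp v^{-1}(\Theta+v^{-1/4}\Psi)$ for $y>0$. For $\xi\ge0$ we have $\Theta'\ge-\frac\xi2\Theta$ and $\Psi'\ge-4\Psi$. Furthermore,
$$\xi\Theta\le v^{1/10}\Theta+Cv^{-1/4}\Psi,$$
because for $\xi\ge v^{1/10}$ we have $\xi\Theta\le C\xi^{-5/2}\Psi\le Cv^{-1/4}\Psi$. Hence $F_y^+\ge-Cv^{-1/2+1/10}F^+$. ∎

## 6. Proof of (a)

Let $t_0$ be large and independent of $b$, and put $\tilde u(t,x)=u^b(t-t_0,x)$. The difference $X(t+t_0)-X(t)$ is bounded for $t\ge1$. It therefore suffices to prove the estimate for $\tilde u$ and $t\ge t_0$.

**The moving boundary.** Define
$$H=\frac\Lambda k-T=\frac Dk+E,\qquad\bar H(x)=\max_{[0,x]}H.$$
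By Proposition 4, $0\le\bar H-H\le C$ on $[0,\infty)$. Recall that $S'\asymp1$ and $|S-\Lambda|\le C$. Define $a(t)$ and $\beta(t)$ by
$$S(a(t))=kt-\tfrac32\log t,\qquad\beta(t)=\bar H(a(t))+\tfrac3{2k}\log t.$$
For $t\ge t_0$, both functions are positive, nondecreasing and Lipschitz, and $a(t)\asymp t$. We have $t-\beta(t)=T(a(t))+O(1)$, so
$$y=T(x)-T(a(t))+O(1).\tag{11}$$
Thus $\Omega=\{t>t_0,\ y>1\}$ has the form $\{t>t_0,\ x>\ell(t)\}$ with $|\ell(t)-a(t)|\le C$. If $t_0$ is large, then on $\bar\Omega$ we have $x>0$ and $v\ge t/C\ge v_0$.

**The supersolution.** Set
$$\bar u=C_2A(t)\,UF^+,\qquad A(t)=\exp\Big(C_1\int_{t_0}^t\beta'(s)s^{-2/5}ds\Big)\ge1.$$
By (10) and properties 1 and 4 of Lemma 5, $\bar u_t-\bar u_{xx}\ge b\bar u$ in $\Omega$ when $C_1$ is large.

On $x=\ell(t)$ we have $U\asymp t^{3/2}$ and $F^+\asymp t^{-3/2}$. So $\bar u\ge1$ there when $C_2$ is large. At $t=t_0$, we have $\tilde u=0$ for $x\ge\ell(t_0)$. Comparison gives $\tilde u\le\bar u$ in $\Omega$.

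**The size of $A$.** Fix $t$, and let $d=1+\max_{[0,a(t)]}|D|$. On $[0,a(t)]$ we have $|D(x)|\le\min(d,Cx)$. Together with (8), this gives $|H(x)|\le Cd^{2/3}(1+x)^{1/3}$ there. Hence
$$0\le\beta(s)\le Cd^{2/3}s^{1/3}\qquad(t_0\le s\le t).$$
Since $\frac13<\frac25$, integration by parts gives
$$\log A(t)\le Cd^{2/3}\le\tfrac12d+C.$$
If $(t,x)\in\Omega$, then $x\ge a(t)-C$. As $D$ is Lipschitz, Proposition 4 gives $d\le D(x)+C$. Therefore
$$A(t)\le Ce^{D(x)/2}\quad\text{in }\Omega.\tag{12}$$

**Conclusion.** Let $x=X(t)+z$ with $z\ge0$. Then $x\ge0$, so $D(x)\ge-C$. Put
$$Y=\Lambda(x)-kt+\tfrac32\log t=\lambda z+D(x).$$
Then $U=t^{3/2}e^{-Y}$ and $Y=S(x)-S(a(t))+O(1)$.

If $x>\ell(t)$, then (11) gives $y\le C(1+|Y|)$. By (12) and property 2 of Lemma 5,
$$\tilde u(t,x)\le C\big(1+z+|D(x)|\big)e^{-\lambda z-D(x)/2}\le C(1+z)e^{-\lambda z}.$$
If $x\le\ell(t)$, then $Y\le C$, so $z\le C$. The estimate then follows from $\tilde u\le1$. ∎

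## 7. Proof of (b)

By (a), only the lower bound for $X_\theta^g$ remains. Let $b=g$. Then $D$ and $E$ are periodic, hence bounded. Now take $\beta(t)=\frac3{2k}\log t$, so that
$$y=\frac{x-X(t)}c+O(1),\qquad U\asymp t^{3/2}e^{-ky}.$$
We work in $\Omega'=\{t>t_1,\ -1<y<t\}$ with $t_1$ large. There $v\asymp t$ and $\beta'|F_y^-|\le Ct^{-5/2}\varpi$. By (10) and Lemma 5,
$$(\partial_t-\partial_x^2-g)(UF^-)\le0,\qquad|UF^-|\le C|y|e^{-ky}.\tag{13}$$

**Absorbing the nonlinearity.** We claim that for some $\sigma\in(\lambda,2\lambda)$, the function $W=e^{-\sigma(x-X(t))}$ satisfies
$$W_t-W_{xx}\le\tfrac34\,gW.\tag{14}$$
For any $\sigma>0$ we have $W_t-W_{xx}\le\sigma(c-\sigma)W$.

If $g$ is constant, then $g=\lambda^2$ and $c=2\lambda$, and we take $\sigma=\frac32\lambda$.

Otherwise $\Phi$ is nonconstant. By (7), $\lambda<\sqrt k$, so $c=k/\lambda>\lambda$. Also $2\lambda/c=\langle\Phi^{-2}\rangle\langle\Phi^2\rangle>1$. We may thus take $\sigma=c$. This proves the claim.

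We have $W\asymp e^{-\sigma cy}$ and $k<\sigma c<2k$. For $0<\varepsilon<1$, define
$$\underline u=\varepsilon\,UF^-+\varepsilon^{3/2}W.$$
By (13), $\underline u^2\le C\varepsilon^2W$ in $\Omega'$. For small $\varepsilon$, (13) and (14) give
$$\underline u_t-\underline u_{xx}-g\underline u(1-\underline u)\le\big(-\tfrac14\varepsilon^{3/2}+C\varepsilon^2\big)gW\le0.$$

**Boundary values.** On $y=-1$, property 3 of Lemma 5 gives $UF^-\le-1/C$. On $y=t$, property 5 gives $UF^-\le-t^{-5/4}e^{-kt}/C$. Since $\sigma c>k$, we have $UF^-\le-W/C$ on both lateral boundaries. So $\underline u\le0$ there for small $\varepsilon$.

Also $u^g(t_1,\cdot)>0$, because $u^g$ dominates the solution of the heat equation. After decreasing $\varepsilon$, we have $\underline u\le u^g$ on the compact initial segment of $\Omega'$. Comparison gives $u^g\ge\underline u$ in $\Omega'$.

**Conclusion.** Fix $y_1$ so large that, for every $t$, the interval $\{x:1\le y\le y_1\}$ contains a cell $[n_tL,(n_t+1)L]$ with $n_t\in\mathbb Z$. Then $n_tL=X(t)+O(1)$. By property 3 of Lemma 5, there is $\varepsilon'>0$ such that $u^g(t,\cdot)\ge\varepsilon'$ on this cell for all large $t$.

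Let $w$ solve (1) with $b=g$ and a nonzero continuous datum satisfying $0\le w_0\le\varepsilon'\mathbf 1_{[0,L]}$. The spreading theorem of [LLM] says that $w\to1$ uniformly on $\{0<x<c't\}$ for $0<c'<c$. So $w(\tau,L/2)\ge\theta$ for some $\tau$. By periodicity and comparison,
$$u^g(t+\tau,\,n_tL+L/2)\ge\theta$$
for all large $t$. Hence $X^g_\theta(t)\ge X(t)-O(1)$. ∎

## 8. Proof of (c)

For $b\in\mathcal A$, let
$$e(b)=\frac1L\int_0^L(\Phi^2-\phi_b^2).$$
By Proposition 3 and Lemma 1, $e$ is continuous and nonnegative.

**The function $e$ vanishes only on $\mathcal O$.** By Lemma 1,
$$\int_0^L(\phi_b-\tau)_+\le\int_0^L(\Phi-\tau)_+\qquad(\tau\ge0).$$
We have $s^2=2\int_0^\infty(s-\tau)_+d\tau$ for $s\ge0$. So $e(b)=0$ forces equality for all $\tau$, and hence $\max_{[0,L]}\phi_b=\Phi(0)$.

After translating $b$, we may assume $\phi_b(0)=\Phi(0)$. Apply the equality case of Lemma 2 to
$$\mu=\phi_b\,b+f(\phi_b)\prec\nu=\Phi\, g+f(\Phi).$$
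It gives $\mu=\nu$. Thus $\phi_b=\Phi$ by (4), and $b=g$.

**The speed gap.** By compactness, there is $\eta_1=\eta_1(\varepsilon)>0$ such that
$$e(b)\ge\eta_1\big(\operatorname{dist}(b,\mathcal O)-\varepsilon/2\big)\quad\text{on }\mathcal A.$$
By (6), (7) and the identity $\phi_{\tau_sb}=\phi_b(\cdot+s)$,
$$E(x)=\int_0^x\Big(\frac1c-\rho\Big)+O(1)=\int_0^xe(\tau_sb)\,ds+O(1).$$
Under the hypothesis of (c), it follows that $E(x)\ge\eta_1\varepsilon x/4$ for large $x$. By (8) and the bound $D\ge-C$, we get $D(x)\ge\eta_2x$ for large $x$, where $\eta_2=\eta_2(\varepsilon)>0$.

Comparison on $\{x>0\}$ gives $u^b\le U=e^{kt-\lambda x-D(x)}$. Hence
$$\bar c(b)\le\frac k{\lambda+\eta_2}<c.$$

**The special cases.** Suppose $b$ is periodic or almost periodic, meaning that $b*\varphi$ is Bohr almost periodic for every $\varphi\in C_c(\mathbb R)$. By the Stone–Weierstrass theorem on $\mathcal A$, the nonnegative function $s\mapsto\operatorname{dist}(\tau_sb,\mathcal O)$ is almost periodic. Its mean is therefore positive unless $b\in\mathcal O$.

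In the stationary ergodic case, the mean equals $\mathbb E\operatorname{dist}(b,\mathcal O)$ almost surely, by Birkhoff's theorem. This is positive unless $b\in\mathcal O$ almost surely. ∎

## 9. Two complements

**The windows must slide.** It is not enough to bound the mass of the fixed cells $[nL,(n+1)L)$. Let $h'=2m\sum_n\delta_{2nL}$. Part (c), with window length $2L$, gives $c^*(h)<c^*(h')$. An even mollification of $h'$ has mass exactly $m$ in each fixed cell. By the weak-$*$ continuity of $c^*$ [LLM], a sufficiently fine such mollification is faster than $h$.

**Stratified media.** The inequality of speeds in [LM] also holds without periodicity. Let $b\in\mathcal A$ be a bounded function. Let $0\le u\le1$ solve $u_t=\Delta u+b(x_1)u(1-u)$ in $\mathbb R^2$ with compactly supported datum.

For $k>k_0$ and $p\in\mathbb R$, the function $e^{(k+p^2)t-px_2}\psi_k(x_1)$ is a supersolution. The class $\mathcal A$ is invariant under reflection, so Proposition 4 gives
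$$u(t,x)\le C_{k,p,u_0}\exp\big((k+p^2)t-\gamma(k)|x_1|-px_2\big).$$
For a unit vector $n$, choose $\gamma(k)=s|n_1|$ and $p=sn_2$. If $n_1=0$, let $k\downarrow k_0$ and set $\gamma^{-1}(0)=k_0$. It follows that $u\to0$ uniformly on $\{x\cdot n\ge c't\}$ whenever
$$c'>\inf_{s>0}\frac{\gamma^{-1}(s|n_1|)+s^2n_2^2}{s}.$$
By [LM], the right side is the minimal speed in direction $n$ for the periodic medium $g(x_1)$. Thus $g$ bounds the speed in all directions simultaneously.
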